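\documentclass[a4paper,11pt]{article}

\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\cov}{\mathrm{cov}}

\title{\textbf{A Coupling Proof of Tail Triviality for Negatively Associated Processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the zero-one law of Alishahi, Barzegar and Zamani for negatively associated Bernoulli sequences with summable covariances. Under a monotone coupling, conditioning finitely many of the variables to equal one changes only finitely many of the others. No tail event can detect such a change, and the zero-one law follows. The argument needs no mixing estimate and no approximation of tail events.
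\end{abstract}

\section{Introduction}\label{Sec:Intro}

Kolmogorov's zero-one law holds because a tail event of an independent sequence is independent of any finite number of its terms, and therefore of itself. The same conclusion is known for several negatively dependent processes. It was obtained for uniform spanning forests by Pemantle \cite{Pem91} and by Benjamini, Lyons, Peres and Schramm \cite{BLPS01}, and for discrete determinantal processes by Lyons \cite{Lyo03}. Alishahi, Barzegar and Zamani \cite{ABZ23} then found a general theorem that contains these results. The purpose of this note is to simplify its proof.

Let $\X=(X_i)_{i\in\N}$ be a sequence of $\{0,1\}$-valued random variables. Following Joag-Dev and Proschan \cite{JP83}, we call $\X$ \textit{negatively associated} (NA) if $\cov(f(\X),g(\X))\le 0$ whenever $f$ and $g$ are increasing and depend on disjoint finite sets of coordinates. Here ``increasing'' means nondecreasing in each coordinate. We say that $\X$ has \textit{summable covariances} if $\sum_{j}|\cov(X_i,X_j)|$ is finite for each $i$; no uniformity in $i$ is required. The \textit{tail $\sigma$-field} is $\Tcal(\X)=\bigcap_{n}\sigma(X_i: i\ge n)$.

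\begin{thrm}[Theorem 1.1 of \cite{ABZ23}]\label{Th:Main}
	If a $\{0,1\}$-valued sequence $\X$ is NA and has summable covariances, then every event in $\Tcal(\X)$ has probability $0$ or $1$.
\end{thrm}

As shown in \cite{ABZ23}, the theorem applies to all strongly Rayleigh processes and to all weakly stationary NA Bernoulli sequences.

The only earlier proof that we know is the original one, which has four steps. It restates tail triviality as a uniform mixing property. It bounds the covariance of two arbitrary events on disjoint finite blocks by means of the numbers of ones in those blocks. It shows that this bound is small when one block is far away. Finally, it approximates an arbitrary distant event by a cylinder event and controls the error. In Section~\ref{Sec:Coupling} we replace these steps by one coupling, for which only the probability of disagreement at a single site has to be estimated. The tail event is then handled exactly, as in Kolmogorov's argument. The one additional tool is Strassen's classical theorem on monotone couplings. It involves neither negative dependence nor tail events, and its standard proof takes a paragraph, which we include.

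It is well known that two laws agree on the tail $\sigma$-field precisely when they have a coupling with finitely many disagreements \cite[Chapter 4, Theorem 9.4]{Tho00}; we use only the obvious direction. The closest applications of coupling that we know concern uniform spanning forests. Baccelli and Khezeli \cite[Theorem 9.3]{BK26} reprove their tail triviality by a coupling method. Li and Yu \cite{LY26} couple conditioned forests, using their determinantal structure, to obtain a zero-one law for swap-invariant events. For strongly Rayleigh vectors, the stochastic covering property of Pemantle and Peres \cite{PP14} also couples conditioned laws with few disagreements. The point of this note is that the two hypotheses of Theorem~\ref{Th:Main} already produce a suitable coupling, with no further structure. Our single-site estimate is a very special case of the covariance bound in \cite[Proposition 2.2]{ABZ23}, which is credited there to Bulinski and Shabanovich \cite{BS98}. The device behind it, comparison with a sum of coordinates, goes back at least to Newman \cite{New84}.

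It is asked in \cite{ABZ23} whether summability can be dropped from Theorem~\ref{Th:Main}. We do not settle that question. Remark~\ref{Rmk:Meaning} explains what the hypothesis means for the coupling.

\section{Tail triviality and monotone couplings}\label{Sec:Coupling}

Subsection~\ref{Subsec:Proof} contains the proof of Theorem~\ref{Th:Main}. Subsection~\ref{Subsec:Strassen} recalls the proof of Strassen's theorem and can be skipped by readers who know it.

\subsection{Proof of Theorem \ref{Th:Main}}\label{Subsec:Proof}

We take $\X$ to be the coordinate process on $\{0,1\}^\N$, so that membership in a tail event is unaffected by changing finitely many coordinates.\footnote{This loses nothing. If $T=\{\X\in B_n\}$ for every $n$, where the Borel set $B_n$ depends only on the coordinates $i\ge n$, then $T=\{\X\in\limsup_n B_n\}$, and $\limsup_n B_n$ is a tail event of $\{0,1\}^\N$.} For a finite set $I\subseteq\N$, let
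\begin{align*}
	A_I=\{X_i=1 \text{ for all } i\in I\}.
\end{align*}

The plan is simple. Negative association says that conditioning on $A_I$ can be realized, outside $I$, by turning some ones into zeros. Summability says that only finitely many ones are lost. The first statement is made precise by the following form of Strassen's theorem.

\begin{prop}[Strassen \cite{Str65}; see also Theorem II.2.4 of \cite{Lig85}]\label{Prop:Strassen}
	Let $J$ be countable and let $\nu,\mu$ be probability measures on $\{0,1\}^J$. Suppose that $\int g\,d\nu\le\int g\,d\mu$ for every increasing $g$ that depends on finitely many coordinates. Then there are $\Y\sim\nu$ and $\Zcal\sim\mu$ on a common probability space with $Y_j\le Z_j$ for all $j\in J$.
\end{prop}

\begin{lem}\label{Lem:Coupling}
	Let $\X$ be NA with summable covariances, and let $\prb(A_I)>0$. Then the law of $(X_j)_{j\notin I}$ given $A_I$ and its unconditional law have a coupling $(\Y,\Zcal)$ in which, almost surely, $Y_j=Z_j$ for all but finitely many $j$.
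\end{lem}

\begin{proof}
	The indicator of $A_I$ is increasing. Hence, by NA, $\E[g\mid A_I]\le\E[g]$ for every increasing function $g$ of finitely many coordinates outside $I$. Proposition~\ref{Prop:Strassen} gives a coupling with $Y_j\le Z_j$ for all $j\notin I$, and so
	\begin{align}\label{Eq:Disagreement}
		\prb(Y_j\ne Z_j)
		=\E[X_j]-\E[X_j\mid A_I]
		=\frac{-\cov(1_{A_I},X_j)}{\prb(A_I)}
		\le\frac{-\sum_{i\in I}\cov(X_i,X_j)}{\prb(A_I)}.
	\end{align}
	The inequality is NA applied to $X_j$ and the increasing function
	\begin{align*}
		\sum_{i\in I}X_i-1_{A_I}=\min\Big\{\sum_{i\in I}X_i\,,\,|I|-1\Big\}.
	\end{align*}
	The right side of \eqref{Eq:Disagreement} is summable in $j$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
	Let $T\in\Tcal(\X)$ and let $I$ be finite with $\prb(A_I)>0$. The event $T$ does not depend on the coordinates in $I$, and it cannot distinguish the two sequences of Lemma~\ref{Lem:Coupling}. Therefore
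	\begin{align*}
		\prb(T\mid A_I)=\prb(\Y\in T)=\prb(\Zcal\in T)=\prb(T).
	\end{align*}
	So $T$ is independent of every $A_I$, trivially so when $\prb(A_I)=0$. These events are closed under finite intersections and generate $\sigma(\X)$. Thus $T$ is independent of $\sigma(\X)$, and in particular of itself.
\end{proof}

\begin{rmrk}\label{Rmk:Meaning}
	The monotone coupling exists for every NA Bernoulli sequence. When $I=\{i\}$, equality holds in \eqref{Eq:Disagreement}, and the expected number of disagreements is
	\begin{align*}
		\frac{1}{\prb(X_i=1)}\sum_{j\ne i}\big|\cov(X_i,X_j)\big|.
	\end{align*}
	So, for an NA sequence, summable covariances means exactly that conditioning on a one at any single site removes a finite expected number of ones elsewhere.
\end{rmrk}

\subsection{Monotone couplings}\label{Subsec:Strassen}

The following is the usual separation argument, and nothing in it is new.

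\begin{proof}[Proof of Proposition \ref{Prop:Strassen}]
	Consider the probability measures on the compact set $\{(y,z):y\le z\}$. Their pairs of marginals form a convex, weak-$*$ compact set. If $(\nu,\mu)$ lies outside this set, the Hahn--Banach theorem gives continuous functions $u,v$ on $\{0,1\}^J$ with
	\begin{align*}
		\int u\,d\nu-\int v\,d\mu>\max_{y\le z}\big(u(y)-v(z)\big).
	\end{align*}
	Since the inequality is strict, we may assume that $u$ depends on finitely many coordinates. After adding a constant to $v$, we may also assume that the maximum is $0$. Then $g(z)=\max_{y\le z}u(y)$ is increasing, depends on finitely many coordinates, and satisfies $u\le g\le v$. It follows that $\int g\,d\nu>\int g\,d\mu$, contrary to the hypothesis.
\end{proof}

\end{document}
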